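\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\QED}{\mbox{}\hfill$\blacksquare$\medskip\par}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Metastable Ohm's law and runaway\\ for a quantum dissipative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger--wave system which describes a quantum particle pulled by a constant force $F$ through a medium of vibrating membranes. A classical particle in this medium can reach a terminal velocity. We prove that the quantum particle never does. For every $F>0$, in every dimension and for data of any size, the self-consistent potential tends to zero and the particle is uniformly accelerated. In dimension at least three, every solution scatters. Ohm's law survives as a metastable effect: a non degenerate ground state drifts with a velocity proportional to $F$ for an exponentially long time, and its lifetime lies between $e^{c_1/F}$ and $e^{C/F}$.
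\end{abstract}

{\small\noindent{\bf Keywords.} Open quantum systems. Friction. Stark effect. Scattering. Metastability.

\noindent{\bf Math.~Subject Classification.} 35Q40, 35Q51, 35Q55, 35B40.}

\section{Introduction}

This work is about a quantum particle which moves in $\R^d$ under a constant force $Fe_1$, $F>0$, and exchanges energy with an environment. At each point $x$ sits a membrane, vibrating in a transverse direction $z\in\R^n$, $n\geq3$. The wave function satisfies
\begin{equation}\label{S}
i\partial_tu=(H_F+\Phi)u,\qquad H_F=-\tfrac12\Delta_x-Fx_1,\qquad
\Phi=\sigma_1\star\int_{\R^n}\sigma(z)\psi(t,\cdot,z)\ud z,
\end{equation}
where $\star$ is the convolution in $x$, and the membranes obey
\begin{equation}\label{W}
\Big(\frac1{c^2}\partial^2_{tt}-\Delta_z\Big)\psi(t,x,z)=-\sigma(z)\,\sigma_1\star|u|^2(t,x).
\end{equation}
The form functions $\sigma_1,\sigma$ are real, smooth, compactly supported and non zero, and $\sigma_1$ is even. The initial data are
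\begin{equation}\label{id}
(u,\psi,\partial_t\psi)\big|_{t=0}=(u_{\rm init},\psi_{\rm init},\varpi_{\rm init})\in L^2(\R^d)\times L^2(\R^d;\dot H^1(\R^n))\times L^2(\R^{d+n}),
\end{equation}
with real $\psi_{\rm init},\varpi_{\rm init}$. The mass $\|u\|^2$ is conserved; here and below $\|\cdot\|$ is the $L^2$ norm. The energy is unbounded from below and gives no a priori estimate.

Two simpler models suggest what could happen. The first is the classical particle of Bruneau and De Bi\`evre \cite{BdB}, a Hamiltonian model of friction in the spirit of Caldeira and Leggett \cite{CL}. When $n=3$, $c$ is large and $F$ is small, they proved for suitable data that the velocity converges to a limit which is asymptotically linear in $F$. This is Ohm's law. The second is the limit $c\to\infty$, the Hartree equation
\begin{equation}\label{Hartree}
i\partial_tu=(H_F-\kappa\,\Sigma\star|u|^2)u,\qquad \Sigma=\sigma_1\star\sigma_1,\qquad
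\kappa=\int_{\R^n}\frac{|\widehat\sigma(\zeta)|^2}{|\zeta|^2}\frac{\ud\zeta}{(2\pi)^n}.
\end{equation}
There the force is removed by the change of frame behind the Avron--Herbst formula \cite{AH}
\begin{equation}\label{AH}
e^{-itH_F}f(x)=e^{iFtx_1-iF^2t^3/6}\,(e^{it\Delta/2}f)(x-\tfrac12Ft^2e_1),
\end{equation}
see \cite{CN}. Hence the solitons of \eqref{Hartree} fall freely and keep their shape forever.

The question is whether the environment acts as a friction on the quantum particle. For $F=0$, Goudon and Vivion \cite{GV} constructed the ground states of \eqref{S}-\eqref{W} and studied their orbital stability. Their simulations \cite{GVnum} indicate that a soliton behaves like the classical particle. Goudon and Rota Nodari then analysed plane waves on the torus \cite{GRN1} and a two-state reduction \cite{GRN2}. They found that the limit $c\to\infty$ can predict the wrong stability properties, and they proposed the reduction as a step towards the problem on $\R^d$. Relaxation of several classical particles is studied in \cite{GMOR}. To our knowledge, the large time behavior of \eqref{S}-\eqref{W} with $F\neq0$ has remained open.

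We show that neither simpler model gives the right answer:
\begin{itemize}
\item every solution eventually loses its potential well and runs away, however small the force and however strong the coupling;
\item a ground state nevertheless obeys Ohm's law, with an explicit mobility, during a time which is exponentially large in $1/F$;
\item this exponential scale is sharp.
\end{itemize}

The mechanism is tunnelling. For a given static potential, ionization by a constant field and exponentially long lifetimes are classical \cite{AH,HS}, and the $N$-body problem is treated in \cite{HMS}. Here the potential is large and depends on the whole past of the solution. It may consist of several moving wells, so there is no fixed operator to which spectral theory could be applied.

We borrow the following ideas. The reduction to a minimal compact solution follows Kenig and Merle \cite{KM}. Its exclusion by a monotonicity formula is in the spirit of Martel and Merle \cite{MM}, with exponential weights related to those of \cite{FH,EKPV}. Moving cutoffs are a standard tool of propagation estimates \cite{SS}. Near ground states we use modulation theory \cite{SW} and Beceanu's Wiener algebra treatment of moving potentials \cite{Be}.

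In Section~\ref{Form} we eliminate the field, introduce the ground states and state the results. Section~\ref{Run} deals with arbitrary data, and Section~\ref{Meta} with data close to a ground state. Two auxiliary statements are proved in the appendices.

\section{Memory formulation and ground states}\label{Form}

\subsection{Elimination of the field}

Solving \eqref{W} leads to an equation of the form
\begin{equation}\label{M}
i\partial_tu=(H_F+\Phi)u,\qquad \Phi(t)=\Phi_I(t)+\int_0^tK(s)\star|u(t-s)|^2\ud s .
\end{equation}
The next lemma is essentially known, see \cite{BdB,GV,GMOR}; a proof is given in Appendix~\ref{AppA}.

\begin{lemma}\label{field}
The system \eqref{S}-\eqref{id} reduces to \eqref{M} with $K(t)=-k(t)\Sigma$, where
\[
k(t)=\frac2\pi\int_0^\infty J(\tau)\sin(\tau t)\ud\tau,\qquad
J(\tau)=\frac\pi2\Big(\frac\tau c\Big)^{n-2}\int_{\mathbb S^{n-1}}\Big|\widehat\sigma\Big(\frac{\tau\theta}c\Big)\Big|^2\frac{\ud\theta}{(2\pi)^n}.
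\]
\begin{itemize}
\item[i)] We have $k\in L^1$ and $\int_0^\infty k=\kappa$. If $n=3$, then $k$ is a Schwartz function and
$\gamma:=\int_0^\infty tk(t)\ud t=\frac1{4\pi c}(\int\sigma)^2$.
\item[ii)] For every $N$, $\|\Phi_I\|_{H^N(\R^{1+d})}\leq C_N(\|\nabla_z\psi_{\rm init}\|+\|\varpi_{\rm init}\|)$.
\item[iii)] If $\sigma_1\star|u|^2\in L^2((0,\infty)\times\R^d)$, then $\psi$ is asymptotic in the energy norm to a free wave.
\end{itemize}
\end{lemma}

Our first theorem holds for \eqref{M} under the following assumption, which the membranes satisfy with $q=2$.
\begin{itemize}
\item[(H)] $K$ and $\Phi_I$ are real. There is $q\in[1,\infty)$ such that, for all $N$, $K\in L^1((0,\infty);W^{N,q})$, $\Phi_I\in C([0,\infty);W^{N,q})$ and $\|\Phi_I(t)\|_{W^{N,q}}\to0$ as $t\to\infty$.
\end{itemize}
A contraction argument and the conservation of mass give a unique solution $u\in C([0,\infty);L^2)$. By Young's inequality and the continuity of translations in $L^1$,
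\begin{equation}\label{BUC}
t\mapsto\Phi(t)\in W^{N,q}\quad\text{is bounded and uniformly continuous, for all }N.
\end{equation}
The linear flow with such a potential preserves the Schwartz class. The commutator identities below are proved for this flow with Schwartz data and extended by density.

\subsection{Ground states}

A \emph{ground state} is a positive minimizer $Q$ of
\[
\mathscr H(u)=\frac12\|\nabla u\|^2-\frac\kappa2\int(\Sigma\star|u|^2)|u|^2\ud x,\qquad \|u\|=1,
\]
with $\mathscr H(Q)<0$. It exists whenever the infimum is negative, by concentration-compactness \cite{Lions,GV}. Set
\[
W=-\kappa\Sigma\star Q^2,\quad Bf=2Q\,\Sigma\star(Qf),\quad H_\omega=-\tfrac12\Delta+\omega,\quad L_-=H_\omega+W,\quad L_+=L_--\kappa B,
\]
where $\omega>0$ is the Lagrange multiplier, so that $L_-Q=0$. The function $Q$ and its derivatives decay exponentially. We have $L_-\geq0$, $\mathrm{Ker}\,L_-=\mathrm{Span}(Q)$, $L_+\partial_jQ=0$, and $L_+\geq0$ on $Q^\perp$. Since $\widehat\sigma_1\neq0$ almost everywhere,
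\begin{equation}\label{Bpos}
\la f,Bf\ra=2\|\sigma_1\star(Qf)\|^2>0\quad\text{for }f\neq0 .
\end{equation}
Scalar products are antilinear in the first argument. We call $Q$ \emph{non degenerate} if $\la f,L_+f\ra>0$ for every non zero $f\in H^1$ orthogonal to $Q,\partial_1Q,\dots,\partial_dQ$. The following is proved in Appendix~\ref{AppB}.

\begin{lemma}\label{ND}
For every $\sigma_1$, if $\kappa$ is large enough, ground states exist and are non degenerate.
\end{lemma}

For $F=0$, the pair $(e^{i\omega t}Q,\Psi)$ with $\Psi=-(\sigma_1\star Q^2)(-\Delta_z)^{-1}\sigma$ solves \eqref{S}-\eqref{W}. We denote its orbit by $\mathscr O=\{e^{i\vartheta}Q(\cdot-X):\vartheta\in\R,\ X\in\R^d\}$. When $n=3$ and $\int\sigma\neq0$, the \emph{friction matrix}
\[
\Gamma_{jl}=\gamma\int\partial_j(\sigma_1\star Q^2)\,\partial_l(\sigma_1\star Q^2)\ud x=2\gamma\la\partial_jQ,B\partial_lQ\ra
\]
is positive definite. It is the friction coefficient of the classical model for the form function $\sigma_1\star Q^2$.

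\subsection{Statement of the results}

\begin{theo}[Runaway of all solutions]\label{Th1}
Let $d\geq1$, $F>0$, and assume {\rm(H)}. For every $u_{\rm init}\in L^2$, the solution of \eqref{M} has the following properties as $t\to\infty$.
\begin{itemize}
\item[i)] $\|\Phi(t)\|_{W^{N,\infty}}\to0$ for all $N$, and $\displaystyle\sup_{y\in\R^d}\int_t^{t+1}\!\!\int_{|x-y|\leq1}|u|^2\ud x\ud s\to0$.
\item[ii)] For every $\epsilon>0$,
$\ \|\mathbf 1_{|-i\nabla-Fte_1|\geq\epsilon t}\,u(t)\|+\|\mathbf 1_{|x-Ft^2e_1/2|\geq\epsilon t^2}\,u(t)\|\to0$.
\item[iii)] For the system \eqref{S}-\eqref{id} with $d\geq3$, there are $u_+\in L^2$ and a finite energy solution $\psi_+$ of the free wave equation such that
\[
\|u(t)-e^{-itH_F}u_+\|+\|\nabla_{t,z}(\psi-\psi_+)(t)\|\to0 .
\]
\end{itemize}
\end{theo}

In particular there is no travelling wave. In case iii), the environment absorbs only a finite amount of energy.

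\begin{theo}[Metastable Ohm's law]\label{Th2}
Let $d\geq3$, $n=3$, $\int\sigma\neq0$, and let $Q$ be a non degenerate ground state. Assume either that $J(\tau)>0$ for all $\tau>0$, or that $c$ is large enough. There are $\delta,\epsilon_0,c_1,C>0$ with the following property. Let $0<F\leq\epsilon_0$ and
\[
\epsilon:=\|u_{\rm init}-Q\|+\|\nabla_z(\psi_{\rm init}-\Psi)\|+\|\varpi_{\rm init}\|\leq\epsilon_0 .
\]
Then the lifetime $T_*=\inf\{t\geq0:\mathrm{dist}_{L^2}(u(t),\mathscr O)\geq\delta\}$ satisfies
\[
e^{c_1/F}\leq T_*\leq e^{C/F}.
\]
Moreover, there are $C^1$ functions $\vartheta,X$ such that, for $0\leq s<t\leq e^{c_1/F}$,
\begin{gather}
\|u(t)-e^{i\vartheta(t)}Q(\cdot-X(t))\|\leq C(\epsilon+F),\label{close}\\
\Big|\frac{X(t)-X(s)}{t-s}-F\,\Gamma^{-1}e_1\Big|\leq C(\epsilon+F)\Big(F+\frac1{\sqrt{t-s}}\Big).\label{Ohm}
\end{gather}
\end{theo}

For the ground state itself ($\epsilon=0$), the relative error in Ohm's law is thus $O(F+t^{-1/2})$.

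\begin{rmk}
Assumption {\rm(H)} also covers polaron models $\Phi=\sigma_1\star\psi$, $(\partial^2_{tt}-\Delta_x+\mu^2)\psi=-\sigma_1\star|u|^2$, with finite energy fields, when $\mu>0$, $d\geq3$ or $\mu=0$, $d\geq4$. The usual dispersive estimates give {\rm(H)} for $q>6$. It excludes \eqref{Hartree}, where $K$ is a Dirac mass in time and i) is false.
\end{rmk}

\begin{rmk}
We obtain no rate in Theorem~\ref{Th1}, and we do not prove scattering or Theorem~\ref{Th2} for $d\leq2$. The constants $c_1$ and $C$ are not matched.
\end{rmk}

\section{Large time analysis for arbitrary data}\label{Run}

We write $p_j=-i\partial_j$ and $p=p_1$. Let $u$ solve \eqref{M} with mass $M$. In this section constants may depend on $F$ and $u$. We first show that all weak limits of space-time translates of $u$ have bounded momentum, and then that they vanish.

\subsection{Local smoothing and eternal solutions}

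The next lemma is the local smoothing effect of \cite{CS}, adapted to $H_F$.

\begin{lemma}\label{smooth}
Let $\chi\in C_c^\infty(\R)$ be real. Let $i\partial_t\varphi=H_F\varphi+G$ on an interval $I$, $|I|\leq2$, and set $\|\varphi\|_*=\|\varphi\|_{L^\infty(I;L^2)}+\|G\|_{L^1(I;L^2)}$. Uniformly in $a\in\R$ and $R\geq1$,
\begin{gather}
\int_I\|\la p_j\ra^{1/2}\chi(x_j-a)\varphi\|^2\ud t\leq C\|\varphi\|_*^2,\label{sm1}\\
\int_I\|\chi(x_1-a)\varphi\|^2\ud t\leq\frac CR\|\varphi\|_*^2+C\int_I\|\mathbf 1_{|p|\leq2R}\,\varphi\|^2\ud t.\label{sm2}
\end{gather}
\end{lemma}

\Proof
Let $A$ be the bounded operator with Weyl symbol $\xi_j\la\xi_j\ra^{-1}\int_{-\infty}^{x_j-a}\chi^2$. As $H_F$ is quadratic, the symbol of $i[H_F,A]$ is a Poisson bracket. Hence $i[H_F,A]-\chi\la p_j\ra\chi$ is bounded uniformly in $a$. Integrating $\frac{\mathrm d}{\mathrm dt}\la\varphi,A\varphi\ra$ gives \eqref{sm1}. For \eqref{sm2}, apply \eqref{sm1} to $\mathbf 1_{|p|>R}\,\chi\varphi$, and use $\|\mathbf 1_{|p|\leq R}\,\chi\,\mathbf 1_{|p|>2R}\|\leq\int_{|\xi|>R}|\widehat\chi|\leq C/R$.
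\QED

An \emph{eternal solution} is a bounded $U\in C(\R;L^2)$ such that
\[
i\partial_tU=(H_F+\Phi_U)U,\qquad\Phi_U(t)=\int_0^\infty K(s)\star|U(t-s)|^2\ud s .
\]
The \emph{translate} of a solution $U$ by $(s,y)$ is $e^{-iFy_1t}U(t+s,x+y)$. It solves the equation with the translated potential.

\begin{lemma}\label{comp}
Let $u_l$ be either translates of $u$ by $(t_l,x_l)$ with $t_l\to\infty$, or eternal solutions of mass at most $M$. Along a subsequence, $u_l(t)\rightharpoonup U(t)$ for all $t$ and $u_l\to U$ in $L^2_{\rm loc}(\R^{1+d})$, where $U$ is an eternal solution. The potentials and their $x$-derivatives converge to those of $U$ locally uniformly.
\end{lemma}

\Proof
By \eqref{sm1}, $u_l$ is bounded in $L^2_{\rm loc}H^{1/2}_{\rm loc}$. By the equation, $\partial_tu_l$ is bounded in $L^\infty_{\rm loc}H^{-2}_{\rm loc}$. The Arzel\`a--Ascoli and Aubin--Lions theorems give the first two convergences. So $|u_l|^2\to|U|^2$ in $L^1_{\rm loc}$, with a bound in $L^\infty_tL^1_x$. Each $\partial_x^\alpha K$ is a limit in $L^1_tL^\infty_x$ of continuous compactly supported functions, and $\Phi_I(t)\to0$. This gives the convergence of the potentials, and we pass to the weak limit in Duhamel's formula.
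\QED

\subsection{High momenta do not return}

For $L\geq1$, let $g(\xi)=c_L\la\xi/L\ra^{-4}$ with $\int g^2=1$. Set
\[
f(\xi)=\int_{-\infty}^\xi g^2,\qquad\mathcal P(t,\theta)=\la u(t),f(p-\theta)u(t)\ra .
\]
This is a smoothed version of the mass with momentum larger than $\theta$. It decreases with $\theta$.

\begin{lemma}\label{noreturn}
If $L$ is large enough, then for all $t\geq0$, $s\geq1$ and $\theta\in\R$,
\begin{equation}\label{nr}
\mathcal P(t+s,\theta+Fs/2)\geq\mathcal P(t,\theta)-C\int_\theta^{\theta+Fs/2}\la r\ra^{-8}\ud r .
\end{equation}
\end{lemma}

\Proof
We first claim that, uniformly in $t$, $\theta$ and $L$, with $f,g$ evaluated at $p-\theta$,
\begin{equation}\label{comm}
\|g\Phi g^{-1}\|\leq C,\qquad i[\Phi,f]=g\,(-\partial_1\Phi+E)\,g,\qquad\|E\|\leq C/L .
\end{equation}
Conjugating by $e^{i\theta x_1}$, we may take $\theta=0$. In the Fourier variable dual to $x_1$, the kernel of $g^{-1}i[\Phi,f]g^{-1}$ is that of $-\partial_1\Phi$ multiplied by $\mu(\xi/L,\xi'/L)$, where
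\[
\mu(a,a')=\int_0^1\frac{\la a\ra^4\la a'\ra^4}{\la a'+r(a-a')\ra^8}\ud r=1+(a-a')\la a-a'\ra^8\mu_1(a,a').
\]
By Peetre's inequality, $\mu_1$ is bounded with all its derivatives. Powers of $\xi-\xi'$ act as derivatives on $\Phi$. Thus $LE$ has an amplitude which is bounded with all its derivatives, and the Calder\'on--Vaillancourt theorem applies. The same argument, with $\la a'\ra^4/\la a\ra^4=\la a-a'\ra^4\mu_2(a,a')$, bounds $g\Phi g^{-1}$. This proves \eqref{comm}. We fix $L$ so that $\|E\|\leq F/4$.

Let $\dot\theta=F/2$ and $\varphi(t)=g(p-\theta(t))u(t)$. Since $i[H_F,f]=Fg^2$,
\begin{equation}\label{dP}
\frac{\mathrm d}{\mathrm dt}\mathcal P(t,\theta(t))\geq\frac F4\|\varphi\|^2-\la\varphi,\partial_1\Phi\,\varphi\ra .
\end{equation}
Moreover $i\partial_t\varphi=H_F\varphi+(\frac{iF}2g'/g+g\Phi g^{-1})\varphi$, and the last operator is bounded. By Gronwall's lemma, $\|\varphi\|_*^2\leq C\int_I\|\varphi\|^2$ on any interval with $1\leq|I|\leq2$.

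By \eqref{BUC} and Sobolev's inequality, at each time only a bounded number of unit lattice cubes contain a point where $|\partial_1\Phi|>F/16$. By uniform continuity, a bounded number of times suffices to control all of $I$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. We obtain $l_0$, independent of $I$, and points $a_l$ such that
\[
|\partial_1\Phi|\leq\frac F8+C\sum_{l\leq l_0}\chi(x_1-a_l)^2\quad\text{on }I\times\R^d .
\]
Insert this in \eqref{dP} and use \eqref{sm2} with a large fixed $R$. The increment of $\mathcal P(t,\theta(t))$ over $I$ is at least
\[
-C\int_I\|\mathbf 1_{|p|\leq2R}\,\varphi\|^2\ud t\geq-C\int_I\la\theta(t)\ra^{-8}\ud t.
\]
We conclude by splitting $[t,t+s]$ into such intervals.
\QED

\begin{proposition}\label{bdd}
Every limit $U$ of translates of $u$ given by Lemma~\ref{comp} satisfies $\sup_t\|pU(t)\|<\infty$.
\end{proposition}

\Proof
Let $m_\infty=\liminf_{t\to\infty}\mathcal P(t,Ft/4)$ and $\theta\geq1$. For fixed $t$ and large $s$ we have $\theta+Fs/2\geq F(t+s)/4$. So \eqref{nr} gives $\mathcal P(t,\theta)\leq m_\infty+C\theta^{-7}$ for all $t$. Hence, for every $\theta'>\theta$,
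\[
\limsup_{t\to\infty}\big(\mathcal P(t,\theta)-\mathcal P(t,\theta')\big)\leq C\theta^{-7}.
\]
Next, \eqref{nr} gives $\mathcal P(t,-\theta)\geq\mathcal P(0,-\theta-Ft/2)-C\theta^{-7}$. Therefore
\[
\limsup_{t\to\infty}\big(M-\mathcal P(t,-\theta)\big)\leq C\theta^{-7}.
\]
Both quantities are non negative, translation invariant quadratic forms of $u(t)$. The bounds thus pass to weak limits. Letting $\theta'\to\infty$ and using $f(0)=1/2$, we get $\|\mathbf 1_{|p|\geq\theta}\,U(t)\|^2\leq C\theta^{-7}$ for all $t$.
\QED

\subsection{A monotonicity formula}

Let $U$ solve $i\partial_tU=(H_F+\Phi)U$ and let $\bar X(t)$ be a real $C^2$ function. For a suitable real $\beta(t)$, the function $\tilde U(t,y)=e^{i\beta-i\dot{\bar X}y_1}U(t,y+\bar Xe_1)$ solves
\begin{equation}\label{frame}
i\partial_t\tilde U=(-\tfrac12\Delta+\mathcal V)\tilde U,\qquad\mathcal V=\Phi(t,y+\bar Xe_1)-(F-\ddot{\bar X})y_1 .
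\end{equation}
The following lemma says that a single well leaks, whatever its depth and its time dependence.

\begin{lemma}\label{weight}
Let $0\leq\Lambda\in C_c^\infty(-R,R)$ and $\nu=1+4\|\Lambda\|_{L^1}$. There is an increasing function $0<w(y_1)<1$, with bounded derivatives, such that
\[
w(-R)\geq(1+\nu)^{-1}e^{-\nu(2R+4\nu^2/F)},
\]
and such that $A=\frac12(wp+pw)$ satisfies
\[
i[-\tfrac12\Delta+\mathcal V,A]\geq\frac F4w\qquad\text{whenever}\qquad-\partial_1\mathcal V\geq\frac F2-\Lambda(y_1).
\]
For $F\leq1$, the derivatives of $w$ are bounded in terms of $\nu$ and of the $C^N$ norms of $\Lambda$.
\end{lemma}

\Proof
Set $R_1=R+4\nu^2/F$. By rescaling a fixed bump function, choose $\Lambda_1\in C_c^\infty(R,R_1)$ with $0\leq\Lambda_1\leq F/\nu$ and $\int\Lambda_1=\nu+1$. Let $\ell''=4\Lambda-\Lambda_1$, with $\ell'=1$ near $-\infty$. Then $|\ell'|\leq\nu$, $\ell'\geq1$ on $(-\infty,R]$, and $\ell'=-1$ on $[R_1,\infty)$. Put $w(y)=\int_{-\infty}^ye^\ell$, with $\ell$ normalized by $w(+\infty)=1$.

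From $w'(y)=\int_{-\infty}^y\ell'e^\ell$ we get $w'\leq\nu w$ everywhere and $w'\geq w$ on $(-\infty,R]$. Since $1=w(R_1)+w'(R_1)$, the lower bound on $w(-R)$ follows. We also get $\frac14\ell''w'\geq(\Lambda-\frac F4)w$. Finally,
\[
i[-\tfrac12\Delta+\mathcal V,A]=pw'p-\tfrac14w'''-w\,\partial_1\mathcal V
=\sqrt{w'}\,p^2\sqrt{w'}+\tfrac14\ell''w'-w\,\partial_1\mathcal V\geq\frac F4w .
\]
The bounds on the derivatives follow from $w''=\ell'w'$.
\QED

\subsection{Rigidity}

\begin{proposition}\label{Liouville}
An eternal solution with $\sup_t\|pU(t)\|<\infty$ is zero.
\end{proposition}

\Proof
Suppose that, for some $M$ and $A_0$, the set $\mathscr N$ of non zero eternal solutions with $\|U\|^2\leq M$ and $\sup_t\|pU\|\leq A_0$ is not empty.

\emph{Step 1: a minimal element.} Let $U\in\mathscr N$ have mass $m$. We have
\[
\frac{\mathrm d}{\mathrm dt}\la U,pU\ra=\int(F-\partial_1\Phi_U)|U|^2\ud x,\qquad|\la U,pU\ra|\leq A_0\sqrt m .
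\]
So $|\partial_1\Phi_U|$ exceeds $F/2$ somewhere in every time interval of length $5A_0/(F\sqrt m)$. In particular $m\|\partial_1K\|_{L^1L^\infty}\geq F/2$, and $m$ is bounded from below on $\mathscr N$. Hence there is $T$ such that
\begin{equation}\label{well}
\sup_{[t,t+T]\times\R^d}|\partial_1\Phi_U|>F/2\qquad\text{for all }t\in\R,\ U\in\mathscr N .
\end{equation}
Take a sequence in $\mathscr N$ which minimizes the mass, and translate each term in space to a point given by \eqref{well} with $t=0$. Lemma~\ref{comp} gives a non zero limit. It is an element $U\in\mathscr N$ of minimal mass $m_*>0$.

\emph{Step 2: the minimal element has a single well.} For $j\in\mathbb Z$, choose $s_j\in[j,j+T]$ and $y^j\in\R^d$ with $|\partial_1\Phi_U(s_j,y^j)|>F/2$. Let $U_j$ be the translate of $U$ by $(j,y^j)$. Any limit $U_\infty$ of a sequence of $U_j$'s belongs to $\mathscr N$, so its mass is $m_*$. The convergence is therefore strong in $L^2$ at each time. By dominated convergence, $\partial_1\Phi_{U_j}\to\partial_1\Phi_{U_\infty}$ uniformly on $[0,T+1]\times\R^d$. The family $(\partial_1\Phi_{U_j})$ is thus relatively compact in $C([0,T+1];C_0(\R^d))$, and there is $R_0$ such that
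\[
|\partial_1\Phi_U(t,x)|\leq F/4\quad\text{for }t\in[j,j+T+1],\ |x-y^j|\geq R_0 .
\]
Taking $t=s_{j+1}$ shows that $|y^{j+1}-y^j|\leq R_0$. Interpolate $j\mapsto y_1^j$ linearly and mollify on a large time scale. We obtain $\bar X(t)$ with $|\dot{\bar X}|\leq R_0$, $|\ddot{\bar X}|\leq F/4$, and $|\bar X(t)-y_1^j|\leq C$ on $[j,j+1]$.

\emph{Step 3: the well leaks.} In the frame \eqref{frame} we have $-\partial_1\mathcal V\geq F/2-\Lambda(y_1)$ for some fixed $0\leq\Lambda\in C_c^\infty$, and $\|p\tilde U\|$ is bounded. So $\la\tilde U,A\tilde U\ra$ is bounded, and Lemma~\ref{weight} gives $\int_0^\infty\!\int w|\tilde U|^2<\infty$. Since $\Lambda\leq Cw$, the inequality
\[
\frac{\mathrm d}{\mathrm dt}\la\tilde U,p\tilde U\ra\geq\frac F2m_*-\int\Lambda|\tilde U|^2\ud y
\]
shows that $\la\tilde U,p\tilde U\ra\to+\infty$. This is a contradiction.
\QED

\subsection{Proof of Theorem~\ref{Th1}}

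By Propositions~\ref{bdd} and~\ref{Liouville}, every limit of translates of $u$ by $(t_l,x_l)$, $t_l\to\infty$, is zero. As the $x_l$ are arbitrary, Lemma~\ref{comp} gives i).

Let $\varphi$ solve the linear equation with the same potential $\Phi$ and Schwartz data. The operator $-i\nabla-Fte_1$ commutes with $i\partial_t-H_F$. Hence
\begin{gather*}
\|(-i\nabla-Fte_1)\varphi(t)\|\leq C+C\int_0^t\|\nabla\Phi\|_{L^\infty}\ud s=o(t),\\
\|(x-\tfrac12Ft^2e_1)\varphi(t)\|\leq C+\int_0^t\|(-i\nabla-Fse_1)\varphi(s)\|\ud s=o(t^2).
\end{gather*}
The norm $\|u(t)-\varphi(t)\|$ is constant and can be taken arbitrarily small. This proves ii).

Let $d\geq3$, $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. By \eqref{AH}, $e^{-itH_F}$ obeys the free dispersive bound. The endpoint Strichartz estimate \cite{KT} therefore holds: if $i\partial_t\varphi=H_F\varphi+G$ on $[t_0,t_1]$, then
\begin{equation}\label{Str}
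\|\varphi\|_{L^\infty L^2}+\|\varphi\|_{L^2L^{2^*}}\leq C\|\varphi(t_0)\|+C\|G\|_{L^2L^{2_*}} .
\end{equation}
For the membranes, $\Phi-\Phi_I$ is bounded in $L^1$ and tends to $0$ in $L^\infty$, hence in $L^{d/2}$. On $[t_0,t_1]$,
\[
\|\Phi u\|_{L^2L^{2_*}}\leq\|\Phi-\Phi_I\|_{L^\infty L^{d/2}}\|u\|_{L^2L^{2^*}}+\sqrt M\,\|\Phi_I\|_{L^2L^d}.
\]
The norm $\|u\|_{L^2L^{2^*}}$ is finite on bounded intervals because $\Phi$ is bounded. For large $t_0$, we absorb the first term in \eqref{Str} and let $t_1\to\infty$. We get $u\in L^2L^{2^*}$ and $\Phi u\in L^2L^{2_*}$ on $(0,\infty)$, so $e^{itH_F}u(t)$ converges in $L^2$. Finally $\|\sigma_1\star|u|^2\|\leq C\|u\|\,\|u\|_{L^{2^*}}$, and Lemma~\ref{field}-iii) applies.
\QED

\section{Metastability analysis of the ground states}\label{Meta}

We now work under the assumptions of Theorem~\ref{Th2}. From here on, constants do not depend on $F$, $\epsilon$, $\delta$ or the time interval.

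\subsection{Approximate travelling waves}

\begin{lemma}\label{inj}
Let $f\in H^2$ be orthogonal to $Q$ and $\nabla Q$. If $L_+f+bQ-\gamma B(a\cdot\nabla Q)=0$ with $a\in\mathbb C^d$, $b\in\mathbb C$, then $f$, $a$ and $b$ vanish.
\end{lemma}

\Proof
Pairing with $\nabla Q$ gives $\Gamma a=0$. Pairing with $f$ then gives $\la f,L_+f\ra=0$. So $f=0$ and $b=0$.
\QED

A density $\rho$ moving at constant velocity $v$ creates in its own frame the potential
\[
W_v[\rho](y)=-\int_0^\infty k(s)\,(\Sigma\star\rho)(y+sv)\ud s .
\]

\begin{lemma}\label{profile}
There is $c_1>0$ such that, for small $F$ and $|m-1|$, we can find a real function $Q_m$ with $\|Q_m\|^2=m$, and $v_m\in\R^d$, $\Omega_m\in\R$, with the following properties. The functions $S_m=e^{iv_m\cdot y}Q_m$ and $W_m=W_{v_m}[Q_m^2]$ satisfy
\[
\big(H_F+iv_m\cdot\nabla+\Omega_m+W_m\big)S_m=r_m,\qquad\|r_m\|_{L^1\cap L^2}\leq CFe^{-c_1/F}.
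\]
For some $\alpha>0$ and $H^2_\alpha=e^{-\alpha\la y\ra}H^2$, the map $m\mapsto(Q_m,\Omega_m,v_m)\in H^2_\alpha\times\R^{1+d}$ is bounded in $C^2$, and
\begin{equation}\label{prof}
\|Q_m-Q\|_{H^2_\alpha}+|\Omega_m-\omega|+\Big|\frac{v_m}F-\Gamma^{-1}e_1\Big|\leq C(F+|m-1|).
\end{equation}
\end{lemma}

\Proof
Fix a small $\alpha$. For real $V\in L^\infty$, consider the equations for $(P,\omega',v)\in H^2_\alpha\times\R^{1+d}$
\[
\big(-\tfrac12\Delta+\omega'+W_v[P^2]+V\big)P=0,\qquad\|P\|^2=m,\qquad\la\nabla Q,P\ra=0 .
\]
They depend smoothly on all variables, and $(Q,\omega,0)$ solves them for $(m,V)=(1,0)$. The differential at this point is a compact perturbation of an isomorphism, and it is injective by Lemma~\ref{inj}. The implicit function theorem gives a smooth solution for $|m-1|,\|V\|_{L^\infty}\leq\delta_1$, with $\delta_1$ small. Its distance to $(Q,\omega,0)$ is at most a constant times the residual $\|e^{\alpha\la y\ra}VQ\|+|m-1|$.

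Take $V=-Fy_1\mathbf 1_{F|y_1|\leq\delta_1}$, and set $Q_m=P$, $v_m=v$, $\Omega_m=\omega'+|v|^2/2$. The residual is $O(F+|m-1|)$. We have $r_m=-Fy_1\mathbf 1_{F|y_1|>\delta_1}S_m$, so $c_1=\alpha\delta_1/2$ is suitable. To compute $v$, pair the equation with $\nabla P$. This gives $\int(W_v[P^2]+V)\nabla(P^2)=0$. The term with $V$ equals $Fme_1+O(F^2)$. In the other term, the order zero in $v$ vanishes because $\Sigma$ is even, and the order one is $-\Gamma_Pv$, where $\Gamma_P$ is the friction matrix of $P$. Thus $\Gamma_Pv=Fme_1+O(|v|^2+F^2)$. Hence $|v|\leq CF$, and \eqref{prof} follows.
\QED

\subsection{Spectral and linearized stability}

We identify $\eta=\eta_1+i\eta_2$ with $(\eta_1,\eta_2)$. Multiplication by $-i$ becomes $\mathscr J(\eta_1,\eta_2)=(\eta_2,-\eta_1)$. Let $\Pi$ be the real orthogonal projection on the real span of $Q,iQ,\partial_1Q,\dots,\partial_dQ$. We use the spaces
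\[
Y'=\la y\ra^{-d}L^2\subset Z'=L^1\cap L^2\subset L^{2_*},\qquad L^{2^*}\subset Z=L^2+L^\infty\subset Y=\la y\ra^dL^2 .
\]
Let $k_1(t)=\int_t^\infty k$, and let $*$ be the convolution in time over $[0,t]$. The potential linearized in the perturbation $\eta$ and in the velocity fluctuation $a(t)\in\R^d$ will be
\[
\phi[\eta,a]=-2\,\Sigma\star\big(Q\,[\,k*\eta_1+(k_1*a)\cdot\nabla Q\,]\big).
\]
Given $\eta$, define $\mathsf a[\eta]$ and then $\mathsf b[\eta]$ by
\begin{equation}\label{ab}
\la\partial_jQ,L_-\eta_2+\mathsf a\cdot\nabla Q\ra=0\quad(1\leq j\leq d),\qquad\mathsf b=-\la Q^2,\phi[\eta,\mathsf a]\ra .
\end{equation}
Set
\[
\mathcal A\eta=-i\big(W\eta+(\phi[\eta,\mathsf a]+\mathsf b)Q\big)+\mathsf a\cdot\nabla Q-\Pi\eta,\qquad
\mathcal T\eta(t)=\int_0^te^{-i(t-s)H_\omega}\mathcal A\eta(s)\ud s .
\]
The choice \eqref{ab} ensures that
\begin{equation}\label{PiA}
\Pi(-iH_\omega\eta+\mathcal A\eta)=-\Pi\eta .
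\end{equation}
The operator $\mathcal A$ is the sum of an element of $\mathscr L(Y,Y')$ and of a time convolution with a kernel in $L^1(\R_+;\mathscr L(Y,Y'))$. For $t>0$, $e^{-itH_\omega}:Y'\to Y$ is Hilbert--Schmidt, norm continuous, and of norm at most $C\la t\ra^{-d/2}$. So $\mathcal T$ is a convolution with a kernel in $L^1(\R_+;\mathscr L(Y))$.

\begin{proposition}\label{lin}
There is $\mathcal T^\sharp\in L^1(\R_+;\mathscr L(Y))$ such that $\eta-\mathcal T\eta=G$ on $[0,T]$ implies $\eta=G+\mathcal T^\sharp*G$.
\end{proposition}

\Proof
We complexify the pair $(\eta_1,\eta_2)$, and hats now denote Laplace transforms. We use the operator valued Paley--Wiener lemma \cite[Theorem~0.7]{Pruss}: an integrable kernel on $\R_+$ has an integrable resolvent kernel if $I-\widehat{\mathcal T}(\lambda)$ is invertible for all $\mathrm{Re}\,\lambda\geq0$.

Here $\widehat{\mathcal T}=\mathcal R\widehat{\mathcal A}$, where $\mathcal R(\lambda)=(\lambda-\mathscr JH_\omega)^{-1}:Y'\to Y$ is the Laplace transform of the free flow. It is compact, continuous up to the imaginary axis, and tends to $0$ at infinity. By the Fredholm alternative, it suffices to show that a solution $\eta\in Y$ of $\eta=\mathcal R(\lambda)\widehat{\mathcal A}(\lambda)\eta$ vanishes.

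By \eqref{PiA}, $(\lambda+1)\Pi\eta=0$, so $\Pi\eta=0$. For some $a\in\mathbb C^d$ and $b\in\mathbb C$ we then have
\begin{equation}\label{eig}
\lambda\eta_1=L_-\eta_2+a\cdot\nabla Q,\qquad
\lambda\eta_2=-L_-\eta_1+\widehat kB\eta_1+\widehat k_1B(a\cdot\nabla Q)-bQ .
\end{equation}
Note that $\widehat k=\kappa-\lambda\widehat k_1$, $\widehat k_1(0)=\gamma$, and $\mathrm{Re}\,\widehat k_1(i\tau)=J(|\tau|)/|\tau|\geq0$. By the Poisson formula, $\mathrm{Re}\,\widehat k_1>0$ when $\mathrm{Re}\,\lambda>0$.

If $\lambda=0$, then $\eta\in H^2$ because $\omega>0$. Lemma~\ref{inj} gives $\eta_1=0$ and $a=0$. Then $L_-\eta_2=0$ and $\eta_2\perp Q$, so $\eta_2=0$.

If $\lambda\neq0$, set $f=\eta_1-\lambda^{-1}a\cdot\nabla Q$ and $g=\eta_2+\lambda^{-1}bQ$. As $L_-\nabla Q=\kappa B\nabla Q$, \eqref{eig} becomes
\begin{equation}\label{fg}
\lambda f=L_-g,\qquad\lambda g=-(L_++\lambda\widehat k_1B)f .
\end{equation}
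It is enough to prove $f=0$, for then $g=0$ and $\eta=\Pi\eta=0$.

Let $\mathrm{Re}\,\lambda>0$. Then $f,g\in H^2$ and $f\perp Q$. From \eqref{fg},
\[
\bar\lambda^{-1}\la g,L_-g\ra+\lambda^{-1}\la f,L_+f\ra+\widehat k_1\la f,Bf\ra=0 .
\]
The three terms have non negative real parts, so $f=0$ by \eqref{Bpos}.

Let $\lambda=i\tau$, $\tau\neq0$, with $J(|\tau|)>0$. The vector $\xi=(f,g)$ differs from $\eta$ by a Schwartz function. Hence $\xi=\mathcal R(\lambda)\mathscr J\Xi$, with $\Xi=((W-\kappa B+\lambda\widehat k_1B)f,Wg)\in Y'$. For $\mathrm{Re}\,\mu>0$, the vector $\xi_\mu=\mathcal R(\mu)\mathscr J\Xi\in H^2$ satisfies $\Xi=-\mu\mathscr J\xi_\mu-H_\omega\xi_\mu$. Since $\mathscr J$ is skew-symmetric,
\[
\mathrm{Re}\,(\mu^{-1}\la\xi_\mu,\Xi\ra)=-\mathrm{Re}(\mu^{-1})\la\xi_\mu,H_\omega\xi_\mu\ra\leq0 .
\]
Letting $\mu\to i\tau$, we get $\mathrm{Re}\,\widehat k_1(i\tau)\,\la f,Bf\ra\leq0$, and again $f=0$.

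It remains to consider the zeros of $J$ when $c$ is large. Since $\widehat\sigma(0)\neq0$, the positive zeros satisfy $\tau\geq r_0c$, with $r_0>0$ depending only on $\sigma$. Now $Q$ does not depend on $c$, and $\|k\|_{L^1}$, $\|k_1\|_{L^1}$ are bounded for $c\geq1$. So $\widehat{\mathcal A}$ is bounded uniformly in $c\geq1$, and $\|\widehat{\mathcal T}(i\tau)\|<1$ for $|\tau|\geq r_0c$ when $c$ is large.
\QED

\subsection{Non linear estimates and Ohm's law}

We choose $\delta$ small, and then $\epsilon_0\ll\delta$. On $[0,T_*)$ we write
\[
u(t,x)=e^{i\vartheta(t)}\big(S_{m(t)}+\eta(t)\big)(x-X(t)),\qquad\Pi\eta(t)=0 .
\]
Indeed, $\mathrm{Re}\la S_m,\partial_mS_m\ra=1/2$, so the vectors $\Pi\partial_mS_m$, $iQ$, $\partial_jQ$ are uniformly independent. The implicit function theorem gives $C^1$ parameters $m,\vartheta,X$ with $\|\eta\|+|m-1|\leq C\delta$ and
\[
\|\eta(0)\|+|m(0)-1|+|X(0)|\leq C(\epsilon+F).
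\]
Define $a$ and $b$ by $\dot X=v_m+a$ and $\dot\vartheta=FX_1+\Omega_m+b$. Set $\tilde\Phi(t,y)=\Phi(t,y+X(t))$ and $H(t)=H_F+i\dot X\cdot\nabla+\Omega_m+b$. Then
\begin{equation}\label{eta}
i\partial_t\eta=H(t)\eta+\tilde\Phi\eta+(\tilde\Phi-W_m+b)S_m+ia\cdot\nabla S_m-i\dot m\,\partial_mS_m+r_m .
\end{equation}

For functions on $[0,T]$, $T<T_*$, we use the norm
\[
\tn{f}=\inf\big\{\|f_1\|_{L^2}+\|f_1\|_{L^\infty}+e^{c_1/F}\|f_2\|_{L^\infty}:\ f=f_1+f_2\big\}.
\]
It is monotone in $|f|$ and dominates the $L^\infty$ norm. Convolution with a kernel in $L^1(\R_+)$ is bounded for it, by the $L^1$ norm of the kernel. For $E$-valued functions, $\tn{f}_E$ is the norm of $t\mapsto\|f(t)\|_E$. Fix $N>d/2+1$.

\begin{proposition}\label{apriori}
For all $T<T_*$,
\[
\tn{\eta}_Z+\tn{a}+\tn{b}+\tn{\dot m}+\tn{\tilde\Phi-W_m}_{H^N}\leq C(\epsilon+F).
\]
If also $T\leq e^{c_1/F}$, then $\sup_{[0,T]}\|\eta\|\leq C(\epsilon+F)$.
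\end{proposition}

\Proof
Set $\mathcal X=\tn{\eta}_Z+\tn a+\tn b$ and $\mathcal Y=\epsilon+F+\delta\mathcal X$. The relation $\Pi\partial_t\eta=0$ is a linear system for $(\dot m,a,b)$, whose matrix is the invertible Jacobian above. At $t=0$ it gives $|a|+|b|\leq C(\epsilon+F)$. By continuity, it suffices to prove the estimates under the assumption $|a|+|b|\leq\delta$ on $[0,T]$.

\emph{Step 1: the potential.} For $t<0$, put $m=m(0)$, $\eta=0$, $a=0$ and $X(t)=X(0)+tv_{m(0)}$. Apply Lemma~\ref{field} to $\psi-\Psi$, whose source involves $|u|^2-Q^2$. We obtain
\[
\tilde\Phi(t,y)=\Phi_1(t,y)-\int_0^\infty k(s)\,\big(\Sigma\star|S_m+\eta|^2\big)\big(t-s,\,y+X(t)-X(t-s)\big)\ud s .
\]
Here $\Phi_1$ contains the free field and the error made by replacing $Q^2$ with $Q^2_{m(0)}(\cdot-X(t-s))$ for $s>t$. Thus $\tn{\Phi_1}_{H^N}\leq C(\epsilon+F)$.

Write $X(t)-X(t-s)=sv_{m(t)}+D$. Then $|D|\leq C\delta s$ and $|D-\int_{t-s}^ta|\leq Cs\int_{t-s}^t|\dot m|$. We expand the square and use Taylor's formula in the shift. The convolution with $\Sigma$ maps $L^1+L^2$ to $H^{N+2}$, and $\|f\eta\|_{L^1+L^2}\leq\|f\|\,\|\eta\|_Z$. The function multiplying $k(s)$ is therefore
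\[
(\Sigma\star Q_{m(t)}^2)(y+sv_{m(t)})+2\,\Sigma\star\Big(Q\Big[\eta_1(t-s)+\Big(\int_{t-s}^ta\Big)\cdot\nabla Q\Big]\Big),
\]
up to an error bounded in $H^N$ by
\[
C\la s\ra^2\Big(\delta\|\eta(t-s)\|_Z+\int_{t-s}^t(\delta|a|+|\dot m|)\Big).
\]
Integrating against $k$, and with $\phi=\phi[\eta,a]$, we find
\begin{equation}\label{E}
\tilde\Phi=W_m+\phi+\mathcal E,\qquad\tn{\phi}_{H^N}\leq C\mathcal X,\qquad\tn{\mathcal E}_{H^N}\leq C(\mathcal Y+\tn{\dot m}).
\end{equation}

\emph{Step 2: the parameters.} Equation \eqref{eta} reads
\begin{equation}\label{eta2}
\partial_t\eta=-i\big(H(t)\eta+W\eta+(\phi+b+\mathcal E)Q+G_1\big)+a\cdot\nabla Q-\dot m\,\partial_mS_m,
\end{equation}
where
\[
G_1=(W_m-W+\phi+\mathcal E)\eta+(\phi+\mathcal E+b+ia\cdot\nabla)(S_m-Q)+r_m .
\]
We have $\|W_m-W\|_{L^1\cap L^\infty}\leq C\delta$ and $\|f\eta\|_{Z'}\leq C\|f\|_{H^N}\|\eta\|$. With Lemma~\ref{profile} and \eqref{E}, this gives $\tn{G_1}_{Z'}\leq C(\mathcal Y+\delta\tn{\dot m})$.

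Apply $\Pi$ to \eqref{eta2}. The left hand side vanishes, and replacing $H(t)$ with $H_\omega$ costs $C\delta\|\eta\|_Z$. In the component along $Q$, the terms $L_-\eta$, $(\phi+b+\mathcal E)Q$ and $a\cdot\nabla Q$ do not contribute, since $L_-Q=0$, the potentials are real, and $Q\perp\nabla Q$. So $|\dot m|\leq C(\delta\|\eta\|_Z+\|G_1\|_{Z'})$. For small $\delta$ we deduce
\[
\tn{\dot m}+\tn{\mathcal E}_{H^N}+\tn{G_1}_{Z'}\leq C\mathcal Y .
\]
The components along $\nabla Q$, and then along $iQ$, give $\tn{a-\mathsf a[\eta]}+\tn{b-\mathsf b[\eta]}\leq C\mathcal Y$. As $\Pi\eta=0$, we arrive at
\begin{equation}\label{eta3}
\partial_t\eta=-iH(t)\eta+\mathcal A\eta+G,\qquad\tn{G}_{Z'}\leq C\mathcal Y .
\end{equation}

\emph{Step 3: the propagator.} The propagator of $H(t)$ is
\[
\mathcal U(t,s)=\mathcal G(t)^{-1}e^{-i(t-s)H_F}\mathcal G(s),\qquad\mathcal G(t)f=e^{i\vartheta(t)}f(\cdot-X(t)).
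\]
It satisfies \eqref{Str} and $\|\mathcal U(t,s)\|_{Z'\to Z}\leq C\la t-s\ra^{-d/2}$. Let $\tau=t-s$, and let $E_\tau$ be the convolution kernel of $e^{-i\tau H_\omega}$. By \eqref{AH}, the kernel of $\mathcal U(t,s)$ is $e^{i\beta+iF\tau y_1}E_\tau(y-y'+\bar y)$, where
\[
\bar y=X(t)-X(s)-\frac{F\tau^2}2e_1,\qquad
\beta=\int_s^t\big(F(X_1(t)-X_1)+\omega-\Omega_m-b\big)-\frac{F^2\tau^3}6 .
\]
Both are $O(\delta\la\tau\ra^3)$. For fixed $\tau>0$, $E_\tau$ is bounded and continuous. By dominated convergence, the Hilbert--Schmidt norm of $\mathcal U(t,s)-e^{-i\tau H_\omega}:Y'\to Y$ tends to $0$ with $\delta$, uniformly in such $\bar y,\beta$ and in $F\leq\delta$. A second dominated convergence, in $\tau$, gives
\begin{equation}\label{diff}
\|\mathcal U(t,s)-e^{-i(t-s)H_\omega}\|_{Y'\to Y}\leq e_\delta(t-s),\qquad\lim_{\delta\to0}\|e_\delta\|_{L^1(\R_+)}=0 .
\end{equation}

\emph{Step 4: conclusion.} Duhamel's formula for \eqref{eta3} reads
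\[
\eta-\mathcal T\eta=\mathcal U(t,0)\eta(0)+\int_0^t\mathcal U(t,s)G\ud s+\int_0^t\big(\mathcal U(t,s)-e^{-i(t-s)H_\omega}\big)\mathcal A\eta\ud s .
\]
By \eqref{Str}, $\tn{\mathcal U(t,0)\eta(0)}_Z\leq C\|\eta(0)\|$. Proposition~\ref{lin} and \eqref{diff} give $\tn{\eta}_Y\leq C\mathcal Y$ for small $\delta$. Hence $\tn a+\tn b+\tn{\mathcal A\eta}_{Z'}\leq C\mathcal Y$. Using \eqref{eta3} once more, $\tn{\eta}_Z\leq C\mathcal Y$. Thus $\mathcal X\leq C(\epsilon+F)+C\delta\mathcal X$, which proves the first estimate.

If $T\leq e^{c_1/F}$, then $\tn{\cdot}$ dominates the $L^2(0,T)$ norm. The second estimate follows from \eqref{Str} applied to \eqref{eta3}.
\QED

By conservation of mass, $|\sqrt m-\|u_{\rm init}\||\leq\|\eta\|$. So \eqref{close} holds as long as $t<T_*$ and $t\leq e^{c_1/F}$. Since $C(\epsilon+F)<\delta/2$, we conclude that $T_*>e^{c_1/F}$. On $[0,e^{c_1/F}]$ we have $\|a\|_{L^2}\leq C(\epsilon+F)$ and, by \eqref{prof}, $|v_m-F\Gamma^{-1}e_1|\leq CF(\epsilon+F)$. Integrating $\dot X=v_m+a$ gives \eqref{Ohm}.

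\subsection{Instability}

It remains to prove $T_*\leq e^{C/F}$. We do so by making Step~3 of Proposition~\ref{Liouville} quantitative. Let $T<T_*$.

\emph{Step 1: a long quiet interval.} The function $\varrho(t)=\|\partial_1(\tilde\Phi-W_m)(t)\|_{L^\infty}$ is uniformly Lipschitz, because $\partial_t\Phi$ is bounded in $H^N$ and $\dot X,\dot m$ are bounded. By Proposition~\ref{apriori}, $\varrho+|a|\leq f_1+e^{-c_1/F}$ with $\|f_1\|_{L^2}\leq1$. Call $[j,j+1]\subset[0,T]$ bad if $\sup\varrho>F/8$ or $\int|a|>F$ on it. A bad interval contributes at least $F^3/C$ to $\int f_1^2$. So there are at most $CF^{-3}$ of them.

On a run of consecutive good intervals, $|X(t)-X(s)|\leq CF(1+|t-s|)$. Mollify $X_1$ on a large fixed time scale and discard the ends of the longest run. We obtain an interval $I$ with $|I|\geq F^3T/C-C$, and a function $\bar X$ such that on $I$
\[
|\bar X-X_1|+|\dot{\bar X}|\leq CF,\qquad|\ddot{\bar X}|\leq F/4,\qquad\varrho\leq F/8 .
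\]
Let $\tilde u$ be the solution in the frame \eqref{frame}. Fix $\chi_0\in C_c^\infty(-2,2)$, non negative and equal to $1$ on $[-1,1]$. Since $|\partial_1W_m|\leq C\la y\ra^{-2}$, for small $F$ we have on $I$
\[
-\partial_1\mathcal V\geq F/2-\Lambda(y_1),\qquad\Lambda(y_1)=C\la y_1\ra^{-2}\chi_0(2Fy_1).
\]
Lemma~\ref{weight} applies with $R=1/F$ and $\nu\leq C$. The derivatives of $w$ are uniformly bounded, and $w(-R)\geq e^{-C_1/F}$.

\emph{Step 2: a bounded observable.} The momentum of $\tilde u$ need not be bounded, so we truncate $A$. For $0<h<1$, let $\Op(\mathsf s)$ be the Weyl quantization $\mathsf s(y_1,hp)$. For symbols bounded with all their derivatives, $\Op(\mathsf s)$ is uniformly bounded and \cite[Chapter~4]{Zw}
\[
\Op(\mathsf s)\Op(\mathsf s')=\Op(\mathsf s\mathsf s')+O(h),\qquad
i[\mathcal V,\Op(\mathsf s)]=-h\,\Op(\partial_1\mathcal V\,\partial_\xi\mathsf s)+O(h^2).
\]
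Also $i[-\frac12\Delta,\Op(\mathsf s)]=h^{-1}\Op(\xi\partial_{y_1}\mathsf s)$. Let $\chi_1\in C_c^\infty(\R\setminus\{0\})$ be real and equal to $1$ for $1\leq|\xi|\leq2$. We write $\chi_j$ for $\chi_j(hp)$, and $\mathcal H=-\frac12\Delta+\mathcal V$.

In $i[\mathcal H,\chi_0A\chi_0]$, the terms where the commutator falls on $\chi_0$ add up to $\Op(-2\xi\chi_0\chi_0'w\,\partial_1\mathcal V)+O(h)$. This symbol is supported where $\chi_1=1$. Hence
\[
i[\mathcal H,\chi_0A\chi_0]\geq\frac F4\chi_0w\chi_0-C_2\chi_1^2-Ch .
\]
To compensate for the second term, set
\[
A_1=\Op\Big(\frac1h\int_0^\xi\chi_1^2+h\,\frac{\chi_1(\xi)^2}\xi\int_{-\infty}^{y_1}\Lambda\Big).
\]
Then
\[
i[\mathcal H,A_1]=\chi_1(-\partial_1\mathcal V+\Lambda)\chi_1+O(h)\geq\frac F2\chi_1^2-Ch .
\]
So $A_2=\chi_0A\chi_0+2C_2F^{-1}A_1$ satisfies
\[
\|A_2\|\leq\frac C{Fh},\qquad i[\mathcal H,A_2]\geq\frac F4\chi_0w\chi_0-\frac{Ch}F .
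\]

\emph{Step 3: conclusion.} Take $h=e^{-2C_1/F}$. On $I$, $\tilde u$ is $C\delta$-close to $Q$, up to a phase and a translation orthogonal to $e_1$. Hence $\la\chi_0\tilde u,w\chi_0\tilde u\ra\geq\frac12e^{-C_1/F}$ for small $\delta$ and $F$. Integrating $\frac{\mathrm d}{\mathrm dt}\la\tilde u,A_2\tilde u\ra$ over $I$ yields
\[
\frac F{16}\,e^{-C_1/F}\,|I|\leq\frac CF\,e^{2C_1/F}.
\]
Thus $T\leq e^{4C_1/F}$ for small $F$. This completes the proof of Theorem~\ref{Th2}.
\QED

\appendix
\section{Proof of Lemma~\ref{field}}\label{AppA}

Take the Fourier transform in $z$ and set $\alpha=|\zeta|\widehat\psi+\frac ic\partial_t\widehat\psi$. Its $L^2$ norm is equivalent to the energy norm, and
\[
\partial_t\alpha=-ic|\zeta|\alpha-ic\,\widehat\sigma\,\sigma_1\star|u|^2,\qquad
\int\sigma\psi\ud z=\mathrm{Re}\int\frac{\overline{\widehat\sigma}\,\alpha}{|\zeta|}\frac{\ud\zeta}{(2\pi)^n}.
\]
Duhamel's formula gives \eqref{M} with $k(t)=c\int\sin(c|\zeta|t)|\zeta|^{-1}|\widehat\sigma|^2\frac{\ud\zeta}{(2\pi)^n}$. This is the stated formula in polar coordinates. Two integrations by parts give $k=O(t^{-2})$. Fourier inversion gives $\int_0^\infty k(t)\sin(\tau t)\ud t=J(\tau)$, and $\int_0^\infty k=\frac2\pi\int_0^\infty J(\tau)\tau^{-1}\ud\tau=\kappa$. For $n=3$, $J$ extends to an odd Schwartz function and $\gamma=J'(0)$. This proves i).

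For $j\geq0$, let $\mathcal F_j\alpha(t,x)=\int|\zeta|^{j-1}\overline{\widehat\sigma}\,e^{-ic|\zeta|t}\alpha(x,\zeta)\ud\zeta$. We use Plancherel's theorem in $|\zeta|$ and the Cauchy--Schwarz inequality on the sphere. Since $|\zeta|^{n-3+2j}|\widehat\sigma|^2$ is bounded, $\mathcal F_j$ is bounded from $L^2(\R^{d+n})$ to $L^2(\R^{1+d})$. The $j$-th time derivative of $\Phi_I$ is expressed through $\sigma_1\star\mathcal F_j\alpha(0)$, which gives ii). Finally,
\[
e^{ic|\zeta|t}\alpha(t)=\alpha(0)-ic\,\mathcal F_1^*\big(\mathbf 1_{[0,t]}\,\sigma_1\star|u|^2\big)
\]
converges in $L^2$ under the assumption of iii).
\QED

\section{Proof of Lemma~\ref{ND}}\label{AppB}

Let $\chi(x)=\min(|x|,1)$. The function $\Sigma(0)-\Sigma(x)=\frac12\|\sigma_1(\cdot-x)-\sigma_1\|^2$ is comparable to $\chi^2$. A trial function of width $\kappa^{-1/4}$ gives $\inf\mathscr H\leq-\frac\kappa2\Sigma(0)+C\sqrt\kappa$. So ground states exist for large $\kappa$, and they satisfy
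\[
\iint\chi(x-y)^2Q(x)^2Q(y)^2\ud x\ud y\leq C\kappa^{-1/2}.
\]
After a translation, $Q^2$ converges to the Dirac mass at $0$ as $\kappa\to\infty$. Then $\Sigma\star Q^2\to\Sigma$ uniformly, with all derivatives. After a further small translation, $\Sigma\star Q^2$ is maximal at $0$, and $D=\Sigma\star Q^2(0)-\Sigma\star Q^2$ is comparable to $\chi^2$.

We have $L_-=-\frac12\Delta+\kappa D-E$, where $E$ is the lowest eigenvalue of $-\frac12\Delta+\kappa D$. After rescaling, the latter operator is $\sqrt\kappa\,(-\frac12\Delta+\sqrt\kappa D(\kappa^{-1/4}x))$. The rescaled potentials converge locally uniformly to a positive definite quadratic form, and they are at least $C^{-1}\min(|x|^2,\sqrt\kappa)$. By Rellich's theorem and the min-max principle, the first two rescaled eigenvalues converge to those of a harmonic oscillator. Thus $E\leq C\sqrt\kappa$, and $L_-\geq\sqrt\kappa/C$ on $Q^\perp$.

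The identity $\la\chi Q,L_-\chi Q\ra=\frac12\int|\nabla\chi|^2Q^2$ gives $C^{-1}\kappa\|\chi^2Q\|^2\leq\frac12+E\|\chi^2Q\|$. Hence $\kappa\|\chi^2Q\|^2\leq C$. Let $f$ be orthogonal to $Q$ and to the $d$ functions $\mathbf 1_{|x|\leq1}x_jQ$. Since
\[
\|\sigma_1(\cdot-x)-\sigma_1+\mathbf 1_{|x|\leq1}\,x\cdot\nabla\sigma_1\|\leq C\chi(x)^2,
\]
we get $\|\sigma_1\star(Qf)\|\leq C\|\chi^2Q\|\,\|f\|$. Therefore $\la f,L_+f\ra\geq(\sqrt\kappa/C-C)\|f\|^2$. For large $\kappa$, the null space of the non negative form $L_+$ on $Q^\perp$ has thus dimension at most $d$. It contains the $\partial_jQ$, so it is their span.
\QED

\end{document}
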